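\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,xspace}

\newcommand{\dv}{\mathrm{div}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\mst}{\mathrm{MST}}
\newcommand{\tsp}{\mathrm{TSP}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FDM}{\textsc{FDM}\xspace}
\newcommand{\MDM}{\textsc{MDM}\xspace}
\newcommand{\MinP}{\textsc{Min-Pairwise}\xspace}
\newcommand{\SumP}{\textsc{Sum-Pairwise}\xspace}
\newcommand{\SumNN}{\textsc{Sum-NN}\xspace}
\newcommand{\Star}{\textsc{Star}\xspace}
\newcommand{\Bip}{\textsc{Bipartition}\xspace}
\newcommand{\Tree}{\textsc{Tree}\xspace}
\newcommand{\Cycle}{\textsc{Cycle}\xspace}
\newcommand{\Match}{\textsc{Matching}\xspace}

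\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Core-sets and Algorithms for Diverse Data Summarization\\ under Any Matroid Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diversity maximization when the $k$ selected points must form a base of a matroid. This includes the fair setting, where exactly $k_i$ points are required from each of $m$ groups.
First, we construct a single composable core-set of at most $k^3$ points that preserves eight classical diversity measures within a factor of $18$, for every matroid and in every metric space. Earlier core-sets were either limited to partition matroids or exponentially large in the doubling dimension.
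Second, we give the first constant factor approximation for the spanning tree and tour measures under a matroid constraint, where $O(\log k)$ was known, and the first one for the matching measure under fairness constraints.
Finally, we determine the approximability of the sum of nearest-neighbor distances under fairness constraints, for which a constant factor had been reported. We give an $O(m)$ approximation and prove that an $m^{1-\eps}$ approximation is NP-hard, even on the real line.
\end{abstract}

\section{Introduction}

A summary of a dataset is most useful when its items differ from one another. \emph{Diversity Maximization} models this by asking for $k$ points of a metric space that maximize a given measure of spread. Applications usually also prescribe the composition of the summary. In \emph{Fair Diversity Maximization} (\FDM), the points belong to $m$ groups, and exactly $k_i$ points must come from group $i$ \cite{MMM21,MT23}. In \emph{Matroid Diversity Maximization} (\MDM), the summary must be a base of a given matroid \cite{AMT13,BLY12,CPP20}. This more general model also covers lower and upper quotas, nested categories, and items that can fill any one of several roles.

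\paragraph{Diversity Measures.}
We consider eight measures from the taxonomy of Chandra and Halld\'orsson \cite{CH01}. Three of them are standard in work on fairness: the minimum pairwise distance, the sum of pairwise distances, and the sum of nearest-neighbor distances. The other five are the weights of the cheapest star, bisection, spanning tree, tour and perfect matching on the selected points.

\paragraph{Core-sets for Diversity Maximization.}
A \emph{composable core-set} \cite{IMMM14} is a small subset, computed from one part of the data, such that the union of these subsets over all parts contains a good solution. Such core-sets give distributed and streaming algorithms. Without constraints, all eight measures have constant factor core-sets and constant factor algorithms. We ask how much of this survives an exact constraint on the summary.

\subsection{Prior Work}
Table \ref{tab} compares the known bounds with ours.

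\paragraph{Constrained Diversity Maximization.}
Local search gives a $2$-approximation for \SumP under any matroid \cite{AMT13,BLY12}. For \MinP under fairness constraints, there is an $(m+1)$-approximation \cite{AMMM22}, and recent work achieves constant factors in time that is at least exponential in $m$ or $k$ \cite{MNS26,Ansari26,MTW26}.

\Tree and \Cycle have constant factor algorithms without constraints \cite{HIKT99}. Under a matroid they are equivalent, up to constants, to the max-min Steiner tree problem of Gupta, Nagarajan and Ravi \cite{GNR16}. Their algorithm loses the competitive ratio of online Steiner tree, which is $\Theta(\log k)$. For \Match, the first constant factor is due to Mahabadi and Narayanan \cite{MN23} (see also \cite{AAAT26}). We know of no guarantee for it under fairness constraints.

For \SumNN, Mahabadi and Trajanovski \cite{MT23} gave an $O(m^2\log k)$ approximation for \FDM, assuming that each group has at least $2k_i$ points. The constant factor LP algorithm of Bhaskara \emph{et al.} \cite{BGMS16} is quoted in \cite{MT23,MNS26} as covering this problem too. We show that no such guarantee is possible for exact quotas, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

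\paragraph{Core-sets for Constrained Diversity Maximization.}
The unconstrained case is treated in \cite{IMMM14,MN23}. For partition matroids, constant factor core-sets were given for \MinP in \cite{MMM21} and for \SumP in \cite{MT23}. The latter paper obtained a factor of $O(m\log k)$ for \SumNN and asked for a constant. Ansari \emph{et al.} \cite{Ansari26} mention further recent core-sets for \FDM by Ahmadvand \emph{et al.} We know that work only through their citation, and so claim no priority for core-sets in the partition case. Beyond partition matroids, Ceccarello, Pietracaprina and Pucci \cite{CPP20} constructed nearly lossless core-sets for several measures, with size bounds that are exponential in the doubling dimension. To our knowledge, no constant factor core-set of size $\mathrm{poly}(k)$ was known for general matroids and metrics, for any of the eight measures.

\begin{table}[htbp]
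\caption{Approximation factors in general metrics. Only core-sets of size $\mathrm{poly}(k)$ are listed. Entries marked $\dagger$ concern \FDM, and the others hold for every matroid.}\label{tab}
\centering\small
\begin{tabular}{l|cc|cc}
\toprule
& \multicolumn{2}{c|}{Core-set} & \multicolumn{2}{c}{Polynomial time algorithm}\\
& Before & Section \ref{sec:core} & Before & Sections \ref{sec:tree}--\ref{sec:nn}\\
\midrule
\MinP & $O(1)^\dagger$ \cite{MMM21} & $9$ & $(m+1)^\dagger$ \cite{AMMM22} & \\
\SumP & $O(1)^\dagger$ \cite{MT23} & $9$ & $2$ \cite{AMT13,BLY12} & \\
\Star, \Bip & & $18$, $17$ & $O(1)$, via \SumP & \\
\Tree, \Cycle & & $18$, $9$ & $O(\log k)$ \cite{GNR16} & $24+\eps$, $12+\eps$\\
\Match & & $9$ & & $(65+\eps)^\dagger$\\
\SumNN & $O(m\log k)^\dagger$ \cite{MT23} & $18$ & $O(m^2\log k)^\dagger$ \cite{MT23} & $O(m)^\dagger$, $m^{1-\eps}$-hard$^\dagger$\\
\bottomrule
\end{tabular}
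\end{table}

\subsection{Our Results}
\begin{itemize}
\item \textbf{One core-set for every matroid and all eight measures.} A deterministic algorithm, which is not told the measure, selects at most $k^3$ points using $O(nk^2)$ distance and independence queries. Its output is a constant factor composable core-set for the eight measures, and for every measure defined as the weight of the cheapest graph in a family of nearly regular graphs (Theorem \ref{thm:core} and Corollary \ref{cor:core}). Some inputs require $\Omega(k^2)$ points.
\item \textbf{Constant factor algorithms.} We approximate \Tree and \Cycle within a constant under any matroid (Theorem \ref{thm:tree}). This also removes the logarithmic factor of \cite{GNR16} for max-min Steiner tree. The same method gives a constant factor for \FDM under \Match, with no assumption on the group sizes (Theorem \ref{thm:match}).
\item \textbf{Nearly tight bounds for \SumNN.} For \FDM we give an $O(m)$ approximation (Theorem \ref{thm:nnalg}) and prove that $m^{1-\eps}$ is NP-hard (Theorem \ref{thm:nnhard}). Thus a polynomial dependence on $m$, as in \cite{MT23}, is unavoidable for efficient algorithms, although core-sets can avoid it.
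\end{itemize}

\subsection{Preliminaries}
Let $(U,d)$ be a finite metric space, and let $\M$ be a matroid on $U$ of rank $k\ge2$, given by an independence oracle. A \emph{loop} is a point of $\spn(\emptyset)$. The data is a set $P\subseteq U$ of $n$ points, and $d(p,S)=\min_{q\in S}d(p,q)$.

\subsubsection{Optimization problem}
\begin{definition}[\MDM and \FDM]
\MDM asks for a base $S\subseteq P$ of $\M$ that maximizes $\dv(S)$. We write $\dv_\M(P)$ or $\opt$ for this maximum, which is $0$ if $P$ contains no base. In the special case \FDM, $P$ is partitioned into colors $P_1,\dots,P_m$ of sizes $n_i\ge k_i$. The bases are then the \emph{fair} sets, those with exactly $k_i$ points in each $P_i$.
\end{definition}

\begin{definition}[Diversity Measures]
Let $|S|=k$. \MinP and \SumP are the minimum and the sum of $d(p,q)$ over all pairs of distinct points of $S$. \SumNN is $\sum_{p\in S}d(p,S\setminus\{p\})$. \Star is $\min_{c\in S}\sum_{p\in S}d(c,p)$. \Bip is the minimum of $\sum_{p\in L,\,q\in S\setminus L}d(p,q)$ over $L\subseteq S$ with $|L|=\lfloor k/2\rfloor$. \Tree, \Cycle and \Match are the minimum weights of a spanning tree, a tour and (for even $k$) a perfect matching of $S$.
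\end{definition}

We denote \Tree and \Cycle by $\mst$ and $\tsp$, and let $\st(S)$ be the minimum weight of a tree in $U$ that contains $S$. Doubling and shortcutting give
\begin{equation}\label{eq:st}
\st(S)\le\mst(S)\le\tsp(S)\le2\,\st(S).
\end{equation}
Neither $\st$ nor $\tsp$ decreases when a point is added. For a randomized algorithm, the approximation factor refers to the expected value of the output.

\subsubsection{Summarization task}
\begin{definition}[Composable Core-set]
A map $\mathcal A$ with $\mathcal A(P)\subseteq P$ is an $\alpha$-approximate composable core-set if, for every collection $P^{(1)},\dots,P^{(q)}\subseteq U$,
\[
\dv_\M\Big(\bigcup_j\mathcal A(P^{(j)})\Big)\ge\frac1\alpha\,\dv_\M\Big(\bigcup_jP^{(j)}\Big).
\]
\end{definition}
The parts are arbitrary. They need not follow the colors or contain bases.

\subsubsection{Online gradient ascent}
Let $\K\subseteq\mathbb R^N$ be compact and convex with squared Euclidean diameter at most $2k$. For $\Delta>0$ and $0<\eps<1/2$, set $\eta=\eps/(N\Delta)$ and $\tau=\lceil2kN/\eps^2\rceil$. For $x\in\K$, let $\textsc{Update}(x,w)$ be the Euclidean projection of $x+\eta w$ onto $\K$. Our sets $\K$ are matroid polytopes, so the projection takes polynomial time \cite{Fuj05}.

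\begin{lemma}[Zinkevich \cite{Zin03}]\label{lem:ogd}
Let $x^1\in\K$ and $x^{t+1}=\textsc{Update}(x^t,w^t)$, where the vectors $w^t\in[0,\Delta]^N$ are arbitrary. Then every $z\in\K$ satisfies $\frac1\tau\sum_{t=1}^\tau\langle w^t,z-x^t\rangle\le\eps\Delta$.
\end{lemma}
\begin{proof}
Projection does not increase the distance to $z$, so
\[
|x^{t+1}-z|^2\le|x^t-z|^2-2\eta\langle w^t,z-x^t\rangle+\eta^2N\Delta^2 .
\]
Summing over $t$ bounds the average by $k/(\eta\tau)+\eta N\Delta^2/2\le\eps\Delta$.
\end{proof}

\subsection{Overview of the Algorithms}

\paragraph{Core-set for \MDM.}
The farthest-point traversal GMM \cite{Gon85} finds points that are well spread, but they may all be parallel in the matroid. Our traversal sorts its points into $k$ independent \emph{layers}, and ignores a point as soon as every layer spans it. The radius of the traversal at that moment is the point's \emph{scale}. We show that any point of a solution can be replaced in two ways: by a core-set point that is near it, or by a core-set point that is far from the rest of the solution. Both distances are measured at its scale. The first replacement loses a multiple of the sum of the scales, and the second has diversity at least a multiple of that sum. One of the two is therefore good.

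Keeping an independent set in each cluster comes from \cite{CPP20}, and comparing a nearby solution with a spread one follows \cite{IMMM14,MT23}. The layers resemble the successive forests of \cite{NI92}.

\paragraph{Approximating \Tree, \Cycle and \Match.}
Take a fractional solution $x$ and sample a set $S$ from it. The optimum is at most the cost of connecting $S$ plus a \emph{rent}, namely the sum of the distances from the optimal points to $S$. The rent is linear in the unknown optimal solution. Moreover, the rent of $x$ itself is at most a constant times the cost of $S$ in expectation, as in the sample-and-augment method of Gupta, Kumar, P\'al and Roughgarden \cite{GKPR07}. We feed the rents to online gradient ascent, which forces $x$ to pay on average as much rent as the optimum does. Hence the samples are expensive to connect. For \Match we sample pairs of points and use Steiner forests.

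\paragraph{Approximability of \SumNN.}
A selected point contributes much only if the points around it are left out, and exact quotas limit how many points of each color can be left out. So the problem behaves like a packing program with $m$ constraints \cite{CK04}, which leads to both bounds.

\section{Core-set for \MDM}\label{sec:core}

Algorithm \ref{alg:core} first chooses a set $C$ of centers. It then keeps, for each center, the nearest points that are independent of one another.

\begin{algorithm}[htbp]
\caption{Core-set Construction Algorithm for \MDM}\label{alg:core}
\textbf{Input} a point set $P$, and a matroid $\M$ of rank $k$\\
\textbf{Output} a subset $T\subseteq P$
\begin{algorithmic}[1]
\STATE $C\leftarrow\emptyset$ and $L_1,\dots,L_k\leftarrow\emptyset$
\WHILE{the candidate set $P\setminus(C\cup\spn(L_k))$ is nonempty}
\STATE $g\leftarrow$ the candidate farthest from $C$ (any candidate if $C=\emptyset$)
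\STATE add $g$ to $C$, and to the first layer $L_j$ with $g\notin\spn(L_j)$
\ENDWHILE
\FOR{$g\in C$}
\STATE $T_g\leftarrow\emptyset$
\STATE scan $P$ by nondecreasing distance from $g$, adding $p$ to $T_g$ whenever $p\notin\spn(T_g)$
\ENDFOR
\STATE \textbf{return} $T=\bigcup_{g\in C}T_g$
\end{algorithmic}
\end{algorithm}

Let $g_i$ be the $i$th center, and let $\delta_i=d(g_i,\{g_1,\dots,g_{i-1}\})$ for $i\ge2$. The algorithm has three properties.
\begin{enumerate}
\item\label{p1} The layers are disjoint and independent, and $\spn(L_1)\supseteq\dots\supseteq\spn(L_k)$ at all times. This holds because a point enters $L_j$ only when all earlier layers span it.
\item\label{p2} The points $g_1,\dots,g_i$ are at pairwise distance at least $\delta_i$. Indeed, the candidate set shrinks while $C$ grows, so $\delta_2\ge\delta_3\ge\cdots$.
\item We have $|C|\le k^2$ and $C\subseteq T$. Also $|T|\le k^3$, and $O(nk^2)$ distance and independence queries suffice.
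\end{enumerate}

\begin{lemma}\label{lem:replace}
Every non-loop $p\in P$ has a scale $r(p)\ge0$ such that the following hold for every $X\subseteq U$ with $p\notin\spn(X)$.
\begin{itemize}
\item[] \emph{(Near)} Some $t\in T\setminus\spn(X)$ satisfies $d(t,p)\le2r(p)$.
\item[] \emph{(Far)} For every $Z\subseteq U$ with $|Z|<k$, some $t\in T\setminus\spn(X)$ satisfies $d(t,z)\ge r(p)/2$ for all $z\in Z$.
\end{itemize}
\end{lemma}
\begin{proof}
If $p\in T$, take $r(p)=0$ and $t=p$. Otherwise $p$ is not a center. So there is an iteration $i$ that begins with $p$ a candidate and ends with $p\in\spn(L_k)$. By Property \ref{p1}, all layers are then nonempty, so $i\ge2$. Set $r(p)=\delta_i$.

Since $p$ was a candidate, some center $g$ has $d(p,g)\le\delta_i$. The scan from $g$ skipped $p$, so $p$ is spanned by points of $T_g$ that lie within distance $d(p,g)$ of $g$. These points cannot all be in $\spn(X)$, because $p$ is not. This proves (Near).

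At the end of iteration $i$, each of the $k$ layers spans $p$, and so contains a point outside $\spn(X)$. These $k$ points are distinct, and by Property \ref{p2} their pairwise distances are at least $\delta_i$. Each $z\in Z$ is at distance less than $\delta_i/2$ from at most one of them. This proves (Far).
\end{proof}

\begin{definition}[Regular Measure]
A measure is \emph{$\gamma$-regular} if, up to a fixed positive factor,
\[
\dv(\{s_1,\dots,s_k\})=\min_{W\in\mathcal W}\ \sum_{i<j}W_{ij}\,d(s_i,s_j).
\]
Here $\mathcal W$ is a finite family of symmetric nonnegative $k\times k$ matrices, closed under relabeling the indices, with zero diagonals and all row sums in $[1,\gamma]$.
\end{definition}

\begin{theorem}\label{thm:core}
For every matroid, Algorithm \ref{alg:core} produces a composable core-set of size at most $k^3$. Its approximation factor is $9$ for \MinP, and $1+8\gamma$ for every $\gamma$-regular measure.
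\end{theorem}
\begin{proof}
Let $O=\{o_1,\dots,o_k\}$ be an optimal base in the union of the parts. Let $r_j$ be the scale of $o_j$ in some part that contains it, and order the points so that $r_1\le\dots\le r_k$.

We replace the points in this order. At step $j$ the current base is $\{t_1,\dots,t_{j-1},o_j,\dots,o_k\}$, and we let $X$ be this base without $o_j$. We choose $t_j\notin\spn(X)$ from the core-set of the part of $o_j$, either by (Near) or by (Far) with $Z=\{t_1,\dots,t_{j-1}\}$. In both cases $X\cup\{t_j\}$ is a base. So every sequence of choices ends in a base that lies in the union of the core-sets.

\paragraph{Case 1: \MinP.}
Let $D=\dv(O)$. Use (Near) when $r_j\le2D/9$, and (Far) otherwise. Take $i<j$. If step $j$ used (Far), then $d(t_i,t_j)\ge r_j/2>D/9$. Otherwise both steps used (Near), and $d(t_i,t_j)\ge D-2r_i-2r_j\ge D/9$.

\paragraph{Case 2: a $\gamma$-regular measure.}
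Let $A=\{a_1,\dots,a_k\}$ be the result of always using (Near), and let $B=\{b_1,\dots,b_k\}$ be the result of always using (Far). Put $R=\sum_jr_j$. If $W$ attains the minimum for $A$, then
\[
\dv(O)\le\sum_{i<j}W_{ij}\big(d(a_i,a_j)+2r_i+2r_j\big)\le\dv(A)+2\gamma R .
\]
For $i<j$ we have $d(b_i,b_j)\ge r_j/2\ge(r_i+r_j)/4$. All row sums are at least $1$, so $\dv(B)\ge R/4$. Therefore $\dv(O)\le\dv(A)+8\gamma\,\dv(B)$.
\end{proof}

\begin{corollary}\label{cor:core}
The same core-set has factor $9$ for \SumP, \Cycle and \Match, factor $17$ for \Bip, and factor $18$ for \Tree, \Star and \SumNN.
\end{corollary}
\begin{proof}
The first three measures are $1$-regular, and \Bip is $2$-regular. For each remaining measure $f$, it suffices to find a $1$-regular measure $f'$ with $f\le f'\le2f$.

For \Tree, take \Cycle. For \Star, take $2/k$ times \SumP. This is the average weight of a star, and the triangle inequality shows that \SumP is at most $k-1$ times \Star.

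For \SumNN, take $f'(S)=\min_\pi\sum_{p\in S}d(p,\pi(p))$ over permutations $\pi$ of $S$ without fixed points. Clearly $f\le f'$. Conversely, the nearest-neighbor edges form a graph with weight at most $f(S)$ and no isolated vertex. Doubling and shortcutting a spanning tree of each component gives such a permutation, of cost at most $2f(S)$.
\end{proof}

\begin{observation}[Size]\label{obs:size}
For even $k$, a composable core-set for \MinP with any finite factor $\alpha$ must keep more than $k^2/4$ points on some instance of \FDM.
\end{observation}
\begin{proof}
Let $h=k/2$. Each color $i\in[h]$ has quota $1$ and points $p_{i,0},\dots,p_{i,h}$. Color $0$ has quota $h$, and has a point $q_{i,j}$ at distance $1/(2\alpha)$ from each $p_{i,j}$. All other distances are $1$. The first part consists of the $h(h+1)$ points $p_{i,j}$. If its core-set omits $p_{i,j}$, let the second part be $\{q_{i,j'}:j'\ne j\}$. The optimum is then $1$, while the core-sets give at most $1/(2\alpha)$.
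\end{proof}

\begin{remark}[Applications]
Each machine in a distributed system can send $k^3$ points to an aggregator, which then runs any algorithm on their union. On a single machine, exhaustive search in the core-set approximates each of the eight measures within $18$ in time $k^{O(k)}+\mathrm{poly}(n)$.
\end{remark}

\section{Approximation Algorithm for \MDM under \Tree and \Cycle}\label{sec:tree}

\subsection{Algorithm Description}
We assume that $P$ contains a base. The algorithm tries every non-loop $\rho\in P$ as a root. Given $\rho$, let $V$ be the set of $v\in P\setminus\{\rho\}$ for which $\{\rho,v\}$ is independent. Let $\M'$ be the contraction $\M/\rho$ restricted to $V$, and let $\K\subseteq\mathbb R^V$ be the convex hull of its independent sets. Put $\Delta=\max_{v\in V}d(\rho,v)$. For $S\subseteq V$, write $c(S)=\mst(S\cup\{\rho\})$.

We divide $c(S)$ among the points of $S$ by the standard cross-monotone rule \cite{JV01}. For $v\in S$ and $\theta>0$, let $K_\theta$ be the component of $v$ in the graph on $S\cup\{\rho\}$ that joins points at distance less than $\theta$. Define
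\[
\xi(v,S)=\int_0^\infty\frac{\mathbf 1[\rho\notin K_\theta]}{|K_\theta|}\,d\theta .
\]
Summing the integrand over $v\in S$ counts the components that miss $\rho$. Hence $\sum_{v\in S}\xi(v,S)=c(S)$, by Kruskal's algorithm, which also computes the shares. Adding points to $S$ can only enlarge $K_\theta$, so $\xi(v,S)$ is nonincreasing in $S$.

\begin{algorithm}[htbp]
\caption{Approximation Algorithm for \MDM under \Tree and \Cycle}\label{alg:tree}
\textbf{Input} a point set $P$, a matroid $\M$, and $\eps\in(0,1/2)$\\
\textbf{Output} a base contained in $P$
\begin{algorithmic}[1]
\FOR{each non-loop $\rho\in P$}
\STATE $x\leftarrow0$
\FOR{$t=1$ \textbf{to} $\tau$}
\STATE sample $S\subseteq V$, including each $v$ independently with probability $x_v/2$
\STATE $I\leftarrow$ an $\M'$-independent subset of $S$ maximizing $\sum_{v\in I}\xi(v,S)$
\STATE record a base containing $I\cup\{\rho\}$, with score $c(I)$
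\STATE $w_v\leftarrow d(v,S\cup\{\rho\})$ for all $v\in V$, and $x\leftarrow\textsc{Update}(x,w)$
\ENDFOR
\ENDFOR
\STATE \textbf{return} the recorded base with the largest score
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm Analysis}
The two claims below concern a single round, with $x\in\K$ fixed.

\begin{claim}\label{clm:rent}
$\E\langle w,x\rangle\le2\,\E\,c(S)$.
\end{claim}
\begin{proof}
Let $\nu_v=d(v,(S\setminus\{v\})\cup\{\rho\})$. Then $w_v\le\nu_v$, and $\nu_v$ is independent of the event $v\in S$, which has probability $x_v/2$. So
\[
\E\langle w,x\rangle\le\sum_{v\in V}x_v\,\E\,\nu_v=2\,\E\sum_{v\in S}\nu_v .
\]
Root a minimum spanning tree of $S\cup\{\rho\}$ at $\rho$. The edge from $v\in S$ to its parent has length at least $\nu_v$, so $\sum_{v\in S}\nu_v\le c(S)$.
\end{proof}

The next proof adapts the contention resolution argument of Chekuri, Vondr\'ak and Zenklusen \cite{CVZ14} to the shares $\xi$. Spans are taken in $\M'$.

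\begin{claim}\label{clm:crs}
$\E\,c(I)\ge\frac12\,\E\,c(S)$.
\end{claim}
\begin{proof}
Let $Q$ be a nonempty subset of the support of $x$. Since $x\in\K$, the $x$-weight of any set is at most its rank. Therefore
\[
\sum_{v\in Q}x_v\Pr\big[v\in\spn((S\cap Q)\setminus\{v\})\big]\le\E\,x(\spn(S\cap Q))\le\E|S\cap Q|=\tfrac12x(Q).
\]
So the probability on the left is at most $1/2$ for some $v\in Q$. Place this $v$ last and repeat with $Q\setminus\{v\}$. This orders the support of $x$ so that each point is spanned by the earlier sampled points with probability at most $1/2$.

Let $J$ consist of the sampled points that are not spanned by earlier sampled points. Then $J$ is independent. Condition on $v\in S$. Both $\xi(v,S)$ and $\mathbf 1[v\in J]$ are nonincreasing functions of $S\setminus\{v\}$, which has a product distribution. By Harris's inequality \cite{Har60} they are nonnegatively correlated, so
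\[
\E\big[\xi(v,S)\mathbf 1[v\in J]\bigm|v\in S\big]\ge\tfrac12\,\E\big[\xi(v,S)\bigm|v\in S\big].
\]
Multiplying by $\Pr[v\in S]$ and summing gives $\E\sum_{v\in J}\xi(v,S)\ge\frac12\E\,c(S)$. Finally, monotonicity of the shares and the choice of $I$ give
\[
c(I)=\sum_{v\in I}\xi(v,I)\ge\sum_{v\in I}\xi(v,S)\ge\sum_{v\in J}\xi(v,S).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:tree}
For every matroid, Algorithm \ref{alg:tree} runs in time polynomial in $n$ and $1/\eps$. Its approximation factor is $12/(1-2\eps)$ for \Cycle, $24/(1-2\eps)$ for \Tree, and $12/(1-\eps)$ for the Steiner tree cost $\st$.
\end{theorem}
\begin{proof}
Let $O$ be optimal for the measure in question, and consider the run with a root $\rho\in O$. Let $z\in\K$ be the indicator vector of $O\setminus\{\rho\}$. In round $t$, joining each point of $O$ to its nearest point in $S^t\cup\{\rho\}$ shows that
\[
\st(O)\le c(S^t)+\langle w^t,z\rangle .
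\]
All coordinates of $w^t$ lie in $[0,\Delta]$, so Lemma \ref{lem:ogd} holds for every outcome of the sampling. Let $Y$ be the largest score. We average over the rounds, take expectations, and apply the two claims conditionally on $x^t$:
\[
\st(O)\le\frac1\tau\sum_t\E\big[c(S^t)+\langle w^t,x^t\rangle\big]+\eps\Delta
\le\frac3\tau\sum_t\E\,c(S^t)+\eps\Delta\le6\,\E\,Y+\eps\Delta .
\]
Some base contains two points at distance $\Delta$, so $\Delta\le\opt$ for each of the three measures. The output $B$ contains a set whose minimum spanning tree has weight $Y$. By \eqref{eq:st}, $\tsp(B)\ge Y$ and $\mst(B)\ge\st(B)\ge Y/2$. Combining these with $\mst(O)\le\tsp(O)\le2\,\st(O)$ gives the three factors.
\end{proof}

\section{Approximation Algorithm for \FDM under \Match}\label{sec:match}

Let $k$ be even. For a set $D\subseteq P$ of even size, let $\|D\|$ be the weight of its cheapest perfect matching. We use the following standard fact.
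\begin{itemize}
\item[(M)] If every component of a graph on $P$ contains an even number of points of $D$, then $\|D\|$ is at most the total length of the graph.
\end{itemize}
To see this, pair up the points of $D$ by edge-disjoint paths in a spanning forest. Applying (M) to the union of two matchings gives $\|D\triangle D'\|\le\|D\|+\|D'\|$.

We also use two published properties of the primal-dual Steiner forest algorithm \cite{AKR95,GW95}. Given a set $R$ of pairs of points, it returns in polynomial time a forest $F(R)$ that connects each pair. For a forest $F$ and a pair $p$, let $d_F(p)$ be the shortest-path distance between the two points of $p$ when the edges of $F$ have length zero.
\begin{itemize}
\item[(F1)] \cite{AKR95,GW95} There are values $y_A\ge0$, on sets $A\subseteq P$ that each separate some pair of $R$, with $\len(F(R))\le2\sum_Ay_A$. For all $u,v\in P$, the sets that separate $u$ from $v$ have total value at most $d(u,v)$.
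\item[(F2)] \cite{FKLS10} The algorithm admits $3$-strict cost shares. That is, there are nonnegative shares, with sum at most the optimal Steiner forest cost of $R$, such that $d_{F(R\setminus\{p\})}(p)$ is at most three times the share of $p$. In particular, $\sum_{p\in R}d_{F(R\setminus\{p\})}(p)\le3\,\len(F(R))$.
\end{itemize}

\subsection{Algorithm Description}
Put $h_i=\min\{k_i,n_i-k_i\}$. Call $D\subseteq P$ \emph{realizable} if $|D\cap P_i|$ is even and at most $2h_i$ for every color $i$.

\begin{observation}\label{obs:real}
A set is realizable if and only if it is the symmetric difference of two fair sets. These can be found in polynomial time, and one of them has value at least $\|D\|/2$.
\end{observation}
\begin{proof}
For fair sets $B$ and $B'$, the differences $B\setminus B'$ and $B'\setminus B$ have the same number of points of color $i$, and this number is at most $h_i$. Conversely, suppose $|D\cap P_i|=2e$ with $e\le h_i$. Give $e$ of these points to each set, and give both sets the same $k_i-e$ points of $P_i\setminus D$. This is possible because $n_i-2e\ge k_i-e\ge0$. The last statement follows from $\|D\|\le\|B\|+\|B'\|$.
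\end{proof}

We create $h_i$ \emph{slots} for color $i$. If there are no slots, the fair set is unique. Otherwise each slot $s$ holds a probability distribution $x_s$ on the pairs of distinct points of its color. Let $\K$ be the product of these simplices. Let $\Delta$ be the largest distance within a color that has a slot. By Observation \ref{obs:real}, $\Delta\le2\,\opt$.

\begin{algorithm}[htbp]
\caption{Approximation Algorithm for \FDM under \Match}\label{alg:match}
\textbf{Input} a colored point set $P$, quotas $k_1,\dots,k_m$, and $\eps\in(0,1/2)$\\
\textbf{Output} a fair set
\begin{algorithmic}[1]
\STATE record any fair set $B_0$, and choose any $x\in\K$
\FOR{$t=1$ \textbf{to} $\tau$}
\STATE each slot $s$ independently draws a pair $p_s$ from $x_s$ and a uniformly random side in $\{1,2\}$
\STATE $R_j\leftarrow$ the set of pairs drawn on side $j$, for $j=1,2$
\STATE $D\leftarrow$ the symmetric difference of the pairs in a uniformly random subset of $R_1$
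\STATE record fair sets $B,B'$ with $B\triangle B'=D$
\STATE $w_{s,p}\leftarrow d_{F(R_j)}(p)$ for every slot $s$ and pair $p$ of its color, where $j$ is the side opposite to $s$
\STATE $x\leftarrow\textsc{Update}(x,w)$
\ENDFOR
\STATE \textbf{return} the recorded set with the largest value
\end{algorithmic}
\end{algorithm}

The set $D$ is realizable, because $R_1$ has at most $h_i$ pairs of color $i$.

\subsection{Algorithm Analysis}
Again we first consider one round with $x$ fixed. Write $\Lambda=\E\,\len(F(R_1))=\E\,\len(F(R_2))$.

\begin{claim}\label{clm:odd}
$\Lambda\le8\,\E\max\{\|B\|,\|B'\|\}$.
\end{claim}
\begin{proof}
Fix $R_1$ and take the values $y_A$ from (F1). Each set $A$ separates some pair of $R_1$, so $|A\cap D|$ is odd with probability $1/2$. When it is odd, every perfect matching of $D$ has an edge that leaves $A$. So $\|D\|$ is at least the total value of these odd sets. Hence $\E\|D\|\ge\frac12\sum_Ay_A\ge\frac14\len(F(R_1))$, and Observation \ref{obs:real} finishes the proof.
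\end{proof}

\begin{claim}\label{clm:rent2}
$\E\langle w,x\rangle\le6\Lambda$.
\end{claim}
\begin{proof}
Let $Q_s$ be the set of pairs drawn on side $1$ by slots other than $s$. It has the same distribution as the set of pairs on the side opposite to $s$, and both sets are independent of $p_s$. Also, $Q_s$ is independent of the side of $s$. Thus
\[
\E\langle w,x\rangle=\sum_s\E\,d_{F(Q_s)}(p_s)=2\,\E\sum_{s\text{ on side }1}d_{F(Q_s)}(p_s).
\]
A term with $p_s\in Q_s$ is zero. The other terms have distinct pairs $p_s$, and for them $Q_s=R_1\setminus\{p_s\}$. By (F2), the last sum is at most $3\,\len(F(R_1))$.
\end{proof}

\begin{theorem}\label{thm:match}
Algorithm \ref{alg:match} runs in time polynomial in $n$ and $1/\eps$, and approximates \FDM under \Match within a factor of $65/(1-2\eps)$.
\end{theorem}
\begin{proof}
Let $O$ be optimal. The set $O\triangle B_0$ is realizable, so we can partition it into pairs and assign these to distinct slots of their colors. Give arbitrary pairs to the remaining slots, and let $z\in\K$ encode the assignment. In any round, the two forests together with extra edges of total length at most $\langle w,z\rangle$ connect every assigned pair. By (M),
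\[
\|O\|\le\|B_0\|+\|O\triangle B_0\|\le\|B_0\|+\len(F(R_1))+\len(F(R_2))+\langle w,z\rangle .
\]
Let $\bar\Lambda$ be the average of $\E\,\len(F(R_1))$ over the rounds. Lemma \ref{lem:ogd} and Claim \ref{clm:rent2} give $\opt\le\|B_0\|+8\bar\Lambda+\eps\Delta$. If $Y$ is the value of the output, then $\|B_0\|\le Y$, and $\bar\Lambda\le8\,\E\,Y$ by Claim \ref{clm:odd}. Hence $\opt\le65\,\E\,Y+2\eps\,\opt$.
\end{proof}

\section{Approximability of \FDM under \SumNN}\label{sec:nn}

\subsection{Hardness of Approximation}

\begin{theorem}\label{thm:nnhard}
For every $\eps>0$, it is NP-hard to approximate \FDM under \SumNN within a factor of $m^{1-\eps}$. This holds even if the points lie on the real line and $n_i=2k_i$ for every color.
\end{theorem}
\begin{proof}
Let $G$ be a graph on $\{1,\dots,N\}$ with independence number $\alpha$. We may assume that $G$ has no isolated vertices. Vertex $v$ has a \emph{home} $[2v,2v+\delta]$ and a \emph{guard site} $[2v+1,2v+1+\delta]$. We place distinct points in these intervals, using two colors for each vertex $v$.
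\begin{itemize}
\item The \emph{main color} of $v$ has $3\deg(v)$ points in the home of $v$, and $3$ points in the home of each neighbor. Its quota is $3\deg(v)$.
\item The \emph{guard color} of $v$ has $4$ points in the guard site of $v$. Its quota is $2$.
\end{itemize}
Thus $m=2N$ and $n_i=2k_i$. Set $\delta=1/(4kN)$.

Given a fair set, call $v$ \emph{lonely} if its home contains exactly one selected point. Every guard site contains two selected points. So the point in a lonely home contributes between $1-\delta$ and $1+\delta$, and every other point contributes at most $\delta$.

The lonely vertices are independent in $G$. Indeed, if neighbors $u$ and $v$ were both lonely, then at most $3(\deg(v)-1)+2$ points of the main color of $v$ would be selected, which is below the quota.

Conversely, let $J$ be an independent set. For $v\notin J$, select the main color of $v$ entirely in its own home. For $v\in J$, select one such point in its own home and $3\deg(v)-1$ in the homes of its neighbors. Every vertex of $J$ is then lonely. Hence $\opt\ge(1-\delta)\alpha\ge3\alpha/4$.

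Now take a $\beta$-approximate solution with $\beta\le N$, and suppose that it has $\lambda$ lonely vertices. Then
\[
2\lambda+\frac1{4N}\ge(1+\delta)\lambda+k\delta\ge\frac{3\alpha}{4\beta}.
\]
Since $\alpha/\beta\ge1/N$, we get $\lambda\ge\alpha/(4\beta)$. For $\beta=m^{1-\eps}$ and large $N$, this approximates the maximum independent set within $N^{1-\eps/2}$, which is NP-hard \cite{Zuc07}.
\end{proof}

By repeating a randomized algorithm, the same bound holds for such algorithms unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The reduction needs several exact quotas. It is consistent with a constant factor, as in \cite{BGMS16}, under a cardinality constraint or when the quotas are only upper bounds.

\subsection{Algorithm Description}
We add one constraint to a ball-packing LP of the kind used in \cite{BGMS16}. An \emph{item} $a$ has a center $c_a\in P$, whose color $i(a)$ has a positive quota, and a radius $r_a>0$, which is a pairwise distance or half of one. Its ball is $B_a=\{u\in P:d(u,c_a)<r_a\}$. Let $e_i(a)$ be the number of points of color $i$ in $B_a\setminus\{c_a\}$. We consider only \emph{admissible} items, those with $e_i(a)\le n_i-k_i$ for all $i$. The \emph{load} of an item is
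\[
\ell_a=\frac1{k_{i(a)}}+\sum_{i:\,n_i>k_i}\frac{e_i(a)}{n_i-k_i}.
\]

\begin{observation}\label{obs:complete}
Consider a family of admissible items in which no center lies in the ball of another item. If the family has a single item, or has total load at most $1$, then it can be completed to a fair set of value at least the sum of its radii.
\end{observation}
\begin{proof}
Color $i$ has at most $k_i$ centers, and at most $n_i-k_i$ of its other points lie in the balls. So we can take the centers and fill the quotas with points outside all the balls. Each center $c_a$ then contributes at least $r_a$.
\end{proof}

The algorithm returns the better of two solutions. The first completes a single admissible item of the largest radius $r^*$. For the second, we solve the following LP over the admissible items of load at most $1/2$:
\[
\max\sum_ar_ax_a\quad\text{subject to}\quad\sum_a\ell_ax_a\le2m,\qquad\sum_{a:\,u\in B_a}x_a\le1\ \ (u\in P),\qquad x\ge0 .
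\]
We sample each item independently with probability $x_a/(16m)$. We keep a sampled item $a$ if
\begin{enumerate}
\item[(i)] no other sampled item $b$ has $r_b\ge r_a$ and $c_a\in B_b$, and
\item[(ii)] the other sampled items have total load at most $1/2$.
\end{enumerate}
The second solution completes the kept items.

\subsection{Algorithm Analysis}

\begin{theorem}\label{thm:nnalg}
The algorithm runs in polynomial time and approximates \FDM under \SumNN within a factor of $68m$.
\end{theorem}
\begin{proof}
By (ii), the kept items have total load at most $1$. Suppose that $c_a\in B_b$ for two kept items. If $r_b\ge r_a$, then $a$ violates (i). Otherwise $c_b\in B_a$, and $b$ violates (i). So Observation \ref{obs:complete} applies.

Given that $a$ is sampled, (i) fails with probability at most $1/(16m)$. The expected load of the other sampled items is at most $1/8$, so (ii) fails with probability at most $1/4$. Thus $a$ is kept with conditional probability at least $1/2$. If $\mathrm{LP}$ denotes the optimal value of the program, the second solution has expected value at least $\mathrm{LP}/(32m)$.

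Let $O$ be optimal, and let $\nu(o)=d(o,O\setminus\{o\})$. The item with center $o$ and radius $\nu(o)$ is admissible, so $\nu(o)\le r^*$. The items with centers $o\in O$ and radii $\nu(o)/2$ are admissible too. Their balls are disjoint and meet $O$ only in their centers, so their total load is at most $2m$. At most $4m$ of them have load above $1/2$, and the others form a feasible solution of the LP. Hence $\opt\le4m\,r^*+2\,\mathrm{LP}$, which is at most $68m$ times the expected value of the output.
\end{proof}

\section{Conclusion}
One core-set of polynomial size serves all eight measures under every matroid. For the optimization problem, the measures behave differently. \Tree and \Cycle keep a constant factor under any matroid, and \Match keeps one under fairness constraints, while the factor for \SumNN becomes almost linear in the number of groups.

Several questions remain. We do not close the gap between $k^2$ and $k^3$ in the size of the core-set. Our \Match algorithm does not handle general matroids, and we do not treat the $t$-trees and $t$-cycles measures of \cite{CH01}. Nor do we improve the polynomial time factor for \MinP, where we do not know whether the unconstrained factor of $2$ is achievable for arbitrarily many groups.

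\end{document}
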